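\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\wv}{|{\wedge}v|}
\newcommand{\tp}{{}^t\!}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic Parsell--Vinogradov systems]{An asymptotic formula for quadratic Parsell--Vinogradov systems at the critical exponent}
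\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two-term asymptotic formula, with a power saving, for the number of solutions of the quadratic Parsell--Vinogradov system of any dimension $d$ at the critical exponent $s=d+2$, and an asymptotic formula for every smaller $s$. As a further application of the underlying counting theorem, we count the pairs of congruent $d$-simplices in the integer grid of dimension $d+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $d\geq 1$ and $s\geq 2$ be integers, and let $\Omega\subset\R^d$ be a compact convex set with non-empty interior. Let $J_s(N)$ be the number of solutions of
\begin{equation}\label{PV}
\sum_{i=1}^s x_i=\sum_{i=1}^s y_i,\qquad \sum_{i=1}^s x_i\,\tp x_i=\sum_{i=1}^s y_i\,\tp y_i
\end{equation}
in column vectors $x_i,y_i\in\Z^d\cap N\Omega$. This is the Parsell--Vinogradov system of degree $2$ and dimension $d$. It is usually considered with $\Omega$ a cube. Put $e(t)=e^{2\pi it}$, and for $\beta\in\R^{d(d+3)/2}$ and $t\in\R^d$ put
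$$P_\beta(t)=\sum_j\beta_jt_j+\sum_{j\leq k}\beta_{jk}t_jt_k.$$
Then $J_s(N)$ is the $2s$-th moment of the Weyl sum $\sum_{x\in\Z^d\cap N\Omega}e(P_\beta(x))$. By the theorem of Guo and Zhang \cite{GZ}, we have
\begin{equation}\label{GZ}
J_s(N)\ll_\eps N^\eps\left(N^{sd}+N^{2sd-d(d+2)}\right).
\end{equation}

If $s\geq d+3$, the second term in \eqref{GZ} is the larger one. It has the order predicted by the Hardy--Littlewood method, in which the leading constant is the product of a singular series and the singular integral
$$\fJ_s=\int_{\R^{d(d+3)/2}}\left|\int_\Omega e(P_\beta(t))\,dt\right|^{2s}d\beta.$$
If $s\leq d+2$, the singular series diverges. We call $s=d+2$ {\sl the critical case} and $s\leq d+1$ {\sl the subcritical range}.

Suppose that $d=1$. Then the critical case is understood. For variables in $\{1,\ldots,N\}$, Rogovskaya \cite{Ro} found the leading term of $J_3(N)$, and Blomer and Br\"udern \cite{BB} proved that
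$$J_3(N)=\left(\frac{18}{\pi^2}\log N+b\right)N^3+O(N^{5/2}\log N)$$
with an explicit constant $b$.

Now suppose that $d\geq 2$. As far as we know, the factor $N^\eps$ in \eqref{GZ} has not been determined in the critical case for any such $d$. We give asymptotic formulae for all $d$ and all $s\leq d+2$. For $n\geq 2$, put
$$\kappa_n=\frac{\zeta(2)\zeta(3)\cdots\zeta(n-1)}{\zeta(2)\zeta(4)\cdots\zeta(2n-2)},$$
where the numerator is $1$ if $n=2$. Our main result concerns the critical case.

\medskip
{\bf Critical mean value formula} (see Theorem \ref{ThmPVcrit}):
Suppose $s=d+2$. Then $0<\fJ_s<\infty$, and
$$J_{s}(N)=\left(2^d d\,\kappa_{d+1}\fJ_{s}\log N+b\right)N^{d(d+2)}+O\left(N^{d(d+2)-\frac1{d+1}+\eps}\right).$$
Here $b$ is the constant term of an Eisenstein series at its pole.

\medskip
For $d=1$ the error term is that of \cite{BB}, up to $N^\eps$. Below the critical exponent we find that the diagonal solutions account for the main term only when $s=2$.

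\medskip
{\bf Subcritical mean value formula} (see Theorem \ref{ThmPVsub}):
Suppose $2\leq s\leq d+1$. Then
$$J_s(N)=C_sN^{sd}+O(N^{sd-1}),$$
where $C_s$ is given by an explicit convergent series, and $C_s>s!\,\vol(\Omega)^s$ if $s\geq 3$.

\medskip
Both formulae come from a counting theorem for the lattice $L=\Z^n\oplus\Z^n$ with the quadratic form $q(a,b)=a\cdot b$. Call $v=(v_1,\ldots,v_d)$ {\sl null} if $q$ vanishes on the span of the $v_i$. For a compactly supported Lipschitz function $W$ on $(L\otimes\R)^d$ and a periodic function $\vphi$ on $L^d$, put
$$Z(N)=\sum_{v\in L^d\ \mathrm{null}}\vphi(v)W(v/N).$$
The Eisenstein series $\CE(u)$ attached to $W$ and $\vphi$ is defined in Section \ref{SecEis}.

\medskip
{\bf Critical formula for null tuples} (see Proposition \ref{PropLaurent} and Theorem \ref{ThmCrit}):
Suppose $n=d+1$. Then $\CE(u)=\CE_{-1}u^{-1}+\CE_0+O(u)$ as $u\to 0^+$, and
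$$Z(N)=\left(d\,\CE_{-1}\log N+\CE_0\right)N^{d(d+1)}+O\left(N^{d(d+1)-\frac1{d+1}+\eps}\right).$$

\medskip
Since $\vphi$ is arbitrary, this covers the matrix equation $\tp XQX=0$, where $X$ has $d$ columns, for every rationally hyperbolic form $Q$ in $2d+2$ variables. It has the following geometric application.

\medskip
{\bf Congruent simplices} (see Theorem \ref{ThmSimplex}):
There are constants $a_d>0$ and $b_d$ such that the number of pairs of congruent ordered $d$-simplices with vertices in $\{1,\ldots,N\}^{d+1}$ is
$$(a_d\log N+b_d)N^{(d+1)(d+2)}+O\left(N^{(d+1)(d+2)-\frac1{d+1}+\eps}\right).$$

\medskip
Systems such as \eqref{PV} were studied in all degrees by Parsell \cite{Pa} and by Parsell--Prendiville--Wooley \cite{PPW}. In degree $2$, the asymptotic formula of \cite{PPW} requires $s$ to be of order $d^2$. The bound \eqref{GZ} was proved by decoupling, first by Bourgain--Demeter \cite{BD} for $d=2$ and then in \cite{GZ} for all $d$. For $d=1$ and smooth weights, the formula for $Z(N)$ is of the same form as Heath-Brown's formula \cite{HB} for quaternary quadratic forms of square determinant. For $d=1$ the simplices are segments, and the order of magnitude $N^6\log N$ is the grid example of Guth--Katz \cite{GK}. We prove nothing new for $s\geq d+3$, and we do not evaluate $b$ in closed form.

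The paper is arranged in the following way. Section \ref{SecPrelim} fixes notation and collects some preliminaries. Section \ref{SecLag} treats sums over the maximal isotropic sublattices of $L$ and the pole of $\CE(u)$. The formulae for $Z(N)$ are proved in Section \ref{SecNull}, and they are applied in Section \ref{SecMean}. An equidistribution statement for rational alternating matrices, Proposition \ref{PropAlt}, is proved in the appendix, Section \ref{SecApp}.

Several ideas in the proof are borrowed. Counting matrices by summing over the rational subspaces which contain their columns is the method of Katznelson \cite{Ka} and Eskin--Katznelson \cite{EK}. We combine it with a form of Dirichlet's hyperbola method. The connection between rational points of flag varieties and Eisenstein series is due to Franke--Manin--Tschinkel \cite{FMT}, and the equidistribution of these points to Peyre \cite{Pe}. We need the case of orthogonal Grassmannians with a specific error term, so we prove it directly.

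\section{Notation and preliminaries}\label{SecPrelim}

\subsection{Spaces and lattices}
Let $n\geq 1$, $L=\Z^n\oplus\Z^n$ and $V=L\otimes\R$. We write $v\cdot w$ and $|v|$ for the standard Euclidean product and norm. Put $q(a,b)=a\cdot b$ and $\iota(a,b)=(b,a)$. The bilinear form of $q$ is
$$\pair{v,w}=q(v+w)-q(v)-q(w)=v\cdot\iota w.$$
The {\sl rank} of $v\in V^d$ is the dimension of its span, and $\wv$ is the $d$-dimensional volume of the parallelepiped on $v_1,\ldots,v_d$.

An {\sl isotropic lattice} is the intersection $U$ of $L$ with a rational subspace on which $q$ vanishes. Its {\sl height} $H(U)\geq 1$ is its covolume in its real span $U_\R$. A {\sl Lagrangian} is an isotropic lattice of rank $n$, and $\CM$ is the set of Lagrangians.

Let $\CX$ be the manifold of $n$-dimensional real subspaces on which $q$ vanishes. The compact group $K=O(q)\cap O(2n)$ acts transitively on $\CX$. There are two connected components, called {\sl families}, and they are the orbits of $SO(q)$. A totally isotropic subspace of dimension $n-1$ lies in exactly one member of each family.

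We fix a compactly supported Lipschitz function $W$ on $V^d$, an integer $m\geq 1$, and a function $\vphi$ on $(L/mL)^d$. Implied constants may depend on $n,d,\eps$ and on the fixed data, and we always take $N\geq 2$. The norm $\|\cdot\|_{\Lip}$ is the sum of the supremum norm and the Lipschitz constant.

\subsection{Geometry of numbers}
Let $\Lambda$ be a Euclidean lattice of rank $r$ with successive minima $\lambda_1\leq\cdots\leq\lambda_r$. We write $\lambda(\Lambda)=\lambda_r$. The following facts are standard (see \cite{Ca}). The covolume of $\Lambda$ is $\asymp\lambda_1\cdots\lambda_r$. There is a {\sl reduced basis} $e_1,\ldots,e_r$, for which $|\sum t_ie_i|\asymp\sum|t_i|\lambda_i$. Hence $\Lambda$ has a fundamental domain of diameter $\ll\lambda(\Lambda)$, and
\begin{equation}\label{points}
\#\{x\in\Lambda:|x|\leq R\}\ll\prod_{i}(1+R/\lambda_i).
\end{equation}
If $\lambda(\Lambda)\ll R$, the right side is $\ll R^r/\mathrm{covol}(\Lambda)$. The minima of the dual lattice $\Lambda^*$ are $\asymp\lambda_r^{-1},\ldots,\lambda_1^{-1}$. The primitive sublattices of corank one in $\Lambda$ are the kernels of the primitive vectors $\xi\in\Lambda^*$, and the kernel of $\xi$ has covolume $|\xi|\,\mathrm{covol}(\Lambda)$.

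\subsection{Isotropic lattices}
We put $H(0)=1$ and $\lambda(0)=0$.

\begin{lem}\label{LemIso}
Let $U$ be an isotropic lattice.

(i) If $U$ has rank $n-1$, then it lies in exactly two Lagrangians $M,M'$, and
$$H(M)H(M')=H(U)^2.$$

(ii) There is a Lagrangian $M\supset U$ with $H(M)\ll H(U)$ and $\lambda(M)\ll 1+\lambda(U)$.
\end{lem}
\begin{proof}
Let $U^\perp\subset L$ be the annihilator of $U$ for $\pair{\,,}$, and let $E$ be the Euclidean orthogonal complement of $U_\R+\iota U_\R$. Then $U^\perp$ spans $U_\R\oplus E$. Orthogonal projection identifies $L_U=U^\perp/U$ with a lattice in $E$, and it preserves $q$. Since $L$ is even unimodular and $U$ is primitive, $L_U$ is even unimodular. It is rationally hyperbolic by Witt's theorem. As $\iota$ restricts to a Euclidean isometry of $E$, the covolume of $L_U$ is $1$. The isotropic lattices $U_1\supset U$ of rank one more than $U$ correspond to the primitive vectors $\pm e\in L_U$ with $q(e)=0$, and $H(U_1)=|e|H(U)$.

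(i) Here $L_U$ has a basis $e,f$ with $q(e)=q(f)=0$ and $\pair{e,f}=1$, and $q$ vanishes only on $\R e\cup\R f$. We have $q(\iota e)=0$ and $\pair{e,\iota e}=|e|^2$. So $f=\iota e/|e|^2$, and $|e||f|=1$.

(ii) Suppose $L_U\neq 0$. We claim that there is a non-zero $e\in L_U$ with $q(e)=0$ and $|e|\ll 1$. If some non-zero $e\in L_U$ has $|e|<1$, then the integer $q(e)$ is zero. Otherwise all the minima of $L_U$ are $\asymp 1$. In a reduced basis $q$ is then one of finitely many isotropic integral forms, and the claim follows. Taking $e$ primitive, we get $U_1$ with $H(U_1)\ll H(U)$. The vector $e$ has a lift to $U_1$ of length $\ll 1+\lambda(U)$, so $\lambda(U_1)\ll 1+\lambda(U)$. Repeat this step until the rank is $n$.
\end{proof}

\subsection{The singular integral}
In the rest of Section \ref{SecPrelim} we assume $n=d+1$. The null tuples of rank $d$ form a manifold, on which the functions $q(v_i)$ and $\pair{v_i,v_j}$, $i<j$, have independent differentials. Let $\sigma$ be the Leray measure on it, that is, Lebesgue measure on $V^d$ divided by the product of these differentials. We write $\sigma(f)=\int f\,d\sigma$.

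Let $\Alt_n$ denote the alternating $n\times n$ matrices, with $dS=\prod_{i<j}dS_{ij}$. We write an element of $V^d$ as a pair $(a,b)$ of $n\times d$ matrices.

\begin{lem}\label{LemLeray}
Let $g$ be an automorphism of $(L,q)$. For measurable $f\geq 0$, we have
$$\sigma(f)=\int_{\Alt_n(\R)}\int_{\R^{n\times d}}f(g(a,Sa))\,da\,dS.$$
\end{lem}
\begin{proof}
As $g$ preserves $\sigma$, we may take $g=1$. By Witt's theorem, the variety of null tuples of rank $d$ is homogeneous under the connected algebraic group $SO(q)$. So it is smooth and irreducible, and the locus where $a$ has rank less than $d$ has measure zero.

For fixed $a$ of rank $d$, the equations are linear in $b$. We must show that $S\mapsto Sa$ carries $dS$ to the Leray measure on their solution space. For $\gamma\in SL_n(\R)$, the substitution $(a,b,S)\mapsto(\gamma a,\tp\gamma^{-1}b,\tp\gamma^{-1}S\gamma^{-1})$ preserves the equations and the measures. So we may assume that $a$ consists of the first $d$ columns of $1_n$. The equations are then $b_{ii}=0$ and $b_{ij}+b_{ji}=0$, with indices at most $d$. The Leray measure is $\prod_{j<i\leq n}db_{ij}$, as required.
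\end{proof}

We also note that, uniformly for $X\in\CX$ and $y>0$,
\begin{equation}\label{smallvol}
\vol\{v\in X^d:|v|\ll 1,\ \wv\leq y\}\ll y.
\end{equation}
Indeed, $\wv$ is the product of the distances from $v_i$ to the span of $v_1,\ldots,v_{i-1}$. Each of these spans has codimension at least $2$ in $X$, so $\wv^{-1}$ is locally integrable.

\subsection{The content}\label{SecContent}
Let $v\in L^d$ be null of rank $d$, and let $U(v)$ be the isotropic lattice with the same real span. The {\sl content} $c(v)$ is the index of $\sum\Z v_i$ in $U(v)$. Thus
\begin{equation}\label{content}
H(U(v))=\wv/c(v).
\end{equation}
If $v\in M^d$ with $M\in\CM$, write $v$ as an $n\times d$ matrix in a basis of $M$. Then $c(v)$ is the greatest common divisor of the $d\times d$ minors, which is also the index in $\Z^d$ of the group generated by the rows.

The last description defines $c(v)$ on $\widehat M^d$, where $\widehat M=M\otimes\widehat\Z$. We give $\widehat M^d$ its Haar probability measure. The rows generate a given subgroup of index $k$ in $\widehat\Z^d$ with probability $k^{-n}\prod_{j=2}^n\zeta(j)^{-1}$. The number of such subgroups is the $k$-th coefficient of $\zeta(w)\zeta(w-1)\cdots\zeta(w-d+1)$, and it is $\ll k^{d-1+\eps}$. Hence the probability $r(k)$ that $c(v)=k$ satisfies
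\begin{equation}\label{rk}
\sum_{k\geq 1}r(k)=1,\qquad \sum_{j\geq 1}r(j\ell)\ll\ell^{-2+\eps}\quad(\ell\geq 1).
\end{equation}
Put
$$r_M(k)=\int_{v\in\widehat M^d,\ c(v)=k}\vphi(v)\,dv.$$
Then $r_M(k)\ll r(k)$. Moreover $r_M(k)$ depends only on the image $M/mM$ of $M$ in $L/mL$, because an isomorphism $M/mM\to M'/mM'$ lifts to an isomorphism $\widehat M\to\widehat M'$.

\subsection{The Eisenstein series}\label{SecEis}
For real $u>0$, define
$$\CE(u)=\sum_{M\in\CM}H(M)^{-d-u}\int_{\widehat M^d}\vphi(v)c(v)^{-u}\,dv\int_{M_\R^d}W(v)\wv^u\,dv.$$
The series converges absolutely by Proposition \ref{PropUpper}(i) below. It is a value of a degenerate Eisenstein series on $O(n,n)$, attached to the stabilizer of a Lagrangian. We will not use the general theory of such series.

\section{Sums over Lagrangians}\label{SecLag}
In this section $n\geq 2$ and $D=n(n-1)/2$.

\subsection{Rational alternating matrices}
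For a rational $n\times n$ matrix $S$, let $h(S)$ be the index of $\{a\in\Z^n:Sa\in\Z^n\}$ in $\Z^n$. If $S$ is alternating, then $h(S)=\nu(S)^2$ for a positive integer $\nu(S)$ (see Lemma \ref{LemRec}). Let $\Z_{(m)}$ be the ring of rational numbers with denominator prime to $m$.

\begin{prop}\label{PropAlt}
There is a constant $\kappa_{n,m}>0$, with $\kappa_{n,1}=\kappa_n$, such that
$$\sum_{\substack{S\in\Alt_n(\Z_{(m)})\\ \nu(S)\leq x}}\psi(S)=\kappa_{n,m}\frac{x^{2n-2}}{2n-2}\int\psi(S)\,dS+O\left(\|\psi\|_{\Lip}\,x^{2n-2-\frac1D+\eps}\right)$$
for all $x>0$, $0<\eps<1/D$, and all Lipschitz functions $\psi$ supported in a fixed compact subset of $\Alt_n(\R)$.
\end{prop}
\begin{proof}
This is proved in Section \ref{SecApp}.
\end{proof}

\subsection{Classes and charts}\label{SecCharts}
Two Lagrangians $M,M'$ are in the same {\sl class} if their real spans are in the same family and $M+mL=M'+mL$. Let $t_m$ be the number of classes. It is finite, and $t_1=2$.

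Fix a class $\fc$. A basis of a Lagrangian extends to a hyperbolic basis of the even unimodular lattice $L$. So there is an automorphism $g$ of $(L,q)$ with $g(\Z^n\oplus 0)\in\fc$. Any such $g$ defines a {\sl chart}
$$\Alt_n(\R)\to\CX,\qquad S\mapsto X_S=\{g(a,Sa):a\in\R^n\}.$$
Its image consists of the members of $\CX$ transversal to $g(0\oplus\R^n)$. This is a dense open subset of the family of $\fc$.

These charts cover the family. Indeed, we may compose $g$ with $(a,b)\mapsto(a+Bb,b)$ for any $B\in\Alt_n(\Z)$. For real $B$, the spaces $\{g(Bb,b):b\in\R^n\}$ fill a dense open subset of the family of $g(0\oplus\R^n)$. So a given $X$ in the family of $\fc$ is transversal to one of them. Transversality is the non-vanishing of a polynomial in $B$, so it also holds for some integral $B$. By compactness, we can fix finitely many charts and a smooth partition of unity $\{\varpi\}$ on the family, each $\varpi\geq 0$ having compact support in its chart.

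For rational $S$, put $M_S=L\cap X_S$. The coordinate $a$ identifies $M_S$ with a sublattice of $\Z^n$ of index $h(S)$. Hence
\begin{equation}\label{height}
H(M_S)=\nu(S)^2\omega(S),
\end{equation}
where the smooth positive function $\omega(S)$ is the Jacobian of $a\mapsto g(a,Sa)$. We have $M_S\in\fc$ if and only if $h(S)$ is prime to $m$ and the coordinate $b$ is divisible by $m$ on $M_S$. This means that
\begin{equation}\label{class}
S=mS_0\quad\text{with}\quad S_0\in\Alt_n(\Z_{(m)}),
\end{equation}
and in that case $\nu(S)=\nu(S_0)$.

\subsection{Upper bounds}
\begin{prop}\label{PropUpper}
Suppose $T\geq 1$.

(i) The number of Lagrangians of height at most $T$ is $\ll T^{n-1}$.

(ii) The number of isotropic lattices of rank $n-1$ and height at most $T$ is $\ll T^n\log 2T$.

(iii) We have
$$\sum_{M\in\CM,\ H(M)\leq T}\lambda(M)\ll T^{n-1+\frac1n}\log 2T.$$
\end{prop}
\begin{proof}
(i) Apply \eqref{height} and Proposition \ref{PropAlt}, with $m=1$, to each $\varpi$.

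(ii) By Lemma \ref{LemIso}(i), such a lattice $U$ lies in a Lagrangian $M$ with $H(M)\leq T$. It is the kernel of a vector $\xi\in M^*$ with $|\xi|\leq T/H(M)$. Since $M$ is primitive, $M^*$ is the orthogonal projection of $\Z^{2n}$ to $M_\R$, and so $\lambda(M^*)\leq 1$. By \eqref{points}, there are $\ll T^nH(M)^{1-n}$ choices of $\xi$. Now sum over $M$ using (i).

(iii) Suppose $H(M)\leq T$ and $\lambda(M)>R\geq 1$. Vectors attaining the first $n-1$ minima of $M$ determine an isotropic lattice of rank $n-1$ and height $\ll T/R$. By (ii) and Lemma \ref{LemIso}(i), the number of such $M$ is $\ll(T/R)^n\log 2T$. The sum is therefore
$$\ll T^{1/n}T^{n-1}+\log 2T\int_{T^{1/n}}^\infty(T/R)^n\,dR\ll T^{n-1+\frac1n}\log 2T.$$
\end{proof}

\subsection{A truncated sum}\label{SecTrunc}
For the rest of Section \ref{SecLag} we assume $n=d+1$, so that $2D=nd$. Fix a smooth function $\chi:(0,\infty)\to[0,1]$ such that
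$$\chi(t)+\chi(1/t)=1,\qquad \chi(t)=0\quad\text{for }t\geq 2.$$
For $z>0$ put $W_z(v)=W(v)\chi(z/\wv)$, with $W_z(v)=0$ if $\wv=0$. For a class $\fc$ and $T>0$, define
$$\Phi_\fc(T)=\sum_{M\in\fc}H(M)^{-d}\int_{M_\R^d}W_{H(M)/T}(v)\,dv.$$
Only Lagrangians with $H(M)\ll T$ contribute. So $\Phi_\fc$ is smooth, and it vanishes for small $T$.

\begin{prop}\label{PropPhi}
We have $\sigma(|W|)<\infty$. Put $\alpha=\kappa_n\sigma(W)/t_m$. There is a constant $\beta_\fc$ such that, for $0<\theta<1/(nd)$ and all $T>0$,
$$\Phi_\fc(T)=\alpha\log T+\beta_\fc+O_\theta(T^{-\theta}).$$
\end{prop}
\begin{proof}
For a null tuple $v$ of rank $d$, let $X(v)$ be the member of the family of $\fc$ which contains it. Apply Lemma \ref{LemLeray} to $\varpi(X(v))|W(v)|$ in the chart of $\varpi$. The resulting integrand in $(a,S)$ is bounded and has compact support, so $\sigma(|W|)<\infty$. In the same way,
\begin{equation}\label{sigmasum}
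\sigma(W)=\sum_\varpi\int\varpi(X_S)\,\omega(S)^{-d}\int_{X_S^d}W(v)\,dv\,dS.
\end{equation}

Put $\chi_1(t)=-t\chi'(t)$. This function is supported in $[1/2,2]$, and $\int\chi_1(t)\,dt/t=1$. We have
$$T\Phi_\fc'(T)=\sum_{M\in\fc}H(M)^{-d}F\left(M_\R,\frac{H(M)}T\right),\qquad F(X,z)=\int_{X^d}W(v)\chi_1\left(\frac z{\wv}\right)dv.$$
The function $F$ vanishes for large $z$, and $\int F(X,z)\,dz/z=\int_{X^d}W$. For $j=0,1,2$, we claim that
\begin{equation}\label{Fbound}
\|(z\partial_z)^jF(\cdot,z)\|_{\Lip}\ll z.
\end{equation}
The bound for the supremum is immediate from \eqref{smallvol}. For $X,X'\in\CX$, write $X'=kX$ with $k\in K$ and $\|k-1\|\ll\mathrm{dist}(X,X')$. Then $k$ preserves $dv$ and $\wv$, and $W(kv)-W(v)\ll\|k-1\|$. So \eqref{smallvol} also bounds the Lipschitz constant.

Now fix $\varpi$. For $x>0$ and $S=mS_0$, put
$$\psi_x(S_0)=\varpi(X_S)\,(x^2\omega(S))^{-d}F(X_S,x^2\omega(S)/T).$$
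This vanishes unless $x\ll T^{1/2}$, and \eqref{Fbound} gives
$$\|\psi_x\|_{\Lip}+\|x\partial_x\psi_x\|_{\Lip}\ll x^{2-2d}/T.$$
By \eqref{height} and \eqref{class}, the contribution of $\varpi$ to $T\Phi'_\fc(T)$ is
$$\sum_{S_0}\psi_{\nu(S_0)}(S_0)=-\int_0^\infty\sum_{\nu(S_0)\leq x}\partial_x\psi_x(S_0)\,dx,$$
where $S_0$ runs over $\Alt_n(\Z_{(m)})$. Insert Proposition \ref{PropAlt}, noting that $2n-2=2d$ and $2\theta<1/D$. The error term contributes
$$\ll\int_0^{O(T^{1/2})}x^{-2\theta}\,\frac{x^2}T\,\frac{dx}x\ll T^{-\theta}.$$
After an integration by parts, the main term is
$$\kappa_{n,m}\iint x^{2d}\psi_x(S_0)\,\frac{dx}x\,dS_0=\frac{\kappa_{n,m}}{2m^D}\int\varpi(X_S)\,\omega(S)^{-d}\int_{X_S^d}W(v)\,dv\,dS.$$
Summing over $\varpi$ and using \eqref{sigmasum}, we obtain
$$T\Phi_\fc'(T)=\frac{\kappa_{n,m}}{2m^D}\,\sigma(W)+O(T^{-\theta}).$$

The function $\sum_\fc\Phi_\fc$ does not depend on $m$. Comparing with $m=1$, for some $W$ with $\sigma(W)\neq 0$, gives $t_m\kappa_{n,m}/(2m^D)=\kappa_n$. Thus $T\Phi'_\fc(T)=\alpha+O(T^{-\theta})$, and integration proves the formula for $T\geq 1$. For $T<1$ it holds because $\Phi_\fc(T)$ is bounded and $|\log T|\ll T^{-\theta}$.
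\end{proof}

\subsection{The pole of the Eisenstein series}
By Section \ref{SecContent}, we may write $r_\fc(k)=r_M(k)$ for $M\in\fc$. The sum $\sum_kr_\fc(k)$ is the mean value of $\vphi$ on $(M/mM)^d$. Let $\bar\vphi$ be the average of these mean values over the $t_m$ classes. In particular, $\bar\vphi=1$ if $\vphi=1$.

\begin{prop}\label{PropLaurent}
As $u\to 0^+$, we have $\CE(u)=\CE_{-1}u^{-1}+\CE_0+O(u)$, where
$$\CE_{-1}=\alpha\sum_{\fc}\sum_kr_\fc(k)=\kappa_n\sigma(W)\bar\vphi,\qquad \CE_0=\sum_\fc\sum_kr_\fc(k)(\beta_\fc-\alpha\log k).$$
\end{prop}
\begin{proof}
Put $\CE_\fc(u)=\sum_{M\in\fc}H(M)^{-d-u}\int_{M_\R^d}W(v)\wv^u\,dv$. The substitution $t=H(M)/(T\wv)$ gives
$$\int_0^\infty\Phi_\fc(T)T^{-u}\,\frac{dT}T=\CE_\fc(u)\int_0^\infty\chi(t)t^u\,\frac{dt}t=\frac{\CE_\fc(u)}u\int_0^\infty\chi_1(t)t^u\,\frac{dt}t.$$
The last integral is $1+O(u^2)$, because $\chi_1(1/t)=\chi_1(t)$. The left side is $\alpha u^{-2}+\beta_\fc u^{-1}+O(1)$ by Proposition \ref{PropPhi}. So $\CE_\fc(u)=\alpha u^{-1}+\beta_\fc+O(u)$. Finally,
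$$\CE(u)=\sum_\fc\CE_\fc(u)\sum_kr_\fc(k)k^{-u},$$
and the inner series is holomorphic at $u=0$ by \eqref{rk}.
\end{proof}

\section{Counting null tuples}\label{SecNull}
In this section we evaluate $Z(N)$ for $1\leq n\leq d+1$. The error terms will be measured by
$$\Delta(M)=N^{nd-1}\lambda(M)H(M)^{-d}.$$
By Proposition \ref{PropUpper}(iii) and dyadic summation, we have
\begin{align}
\sum_{M\in\CM}\Delta(M)&\ll N^{nd-1}&&\text{if $n\leq d$},\label{Deltasub}\\
\sum_{H(M)\ll N^d}\Delta(M)&\ll N^{nd-\frac1n}\log N&&\text{if $n=d+1$}.\label{Deltacrit}
\end{align}
For $n=1$ the first bound is trivial, since there are only two Lagrangians.

\subsection{A lemma}
We write $[\vartheta]$ for the mean value of a function $\vartheta$ on a finite set.

\begin{lem}\label{LemSum}
Let $M$ be a Lagrangian with $\lambda(M)\ll N$.

(i) The number of $v\in M^d$ with $|v|\ll N$ and rank less than $\min(n,d)$ is $O(\Delta(M))$.

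(ii) Let $\ell$ be a positive integer with $\ell\lambda(M)\ll N$, and let $\vartheta$ be a function on $(M/\ell mM)^d$. Let $f=W$, or let $n=d+1$ and $f=W_z$. Then, uniformly in $z>0$,
$$\sum_{v\in M^d}\vartheta(v)f(v/N)=[\vartheta]\,\frac{N^{nd}}{H(M)^d}\int_{M_\R^d}f(v)\,dv+O\big([\,|\vartheta|\,]\,\ell\,\Delta(M)\big).$$
\end{lem}
\begin{proof}
(i) In a reduced basis of $M$, the $nd$ coordinates of $v$ lie in a box which has $\ll N^{nd}H(M)^{-d}$ integer points and all of whose sides contain $\gg N/\lambda(M)$ integers. A fixed maximal minor vanishes at $v$. It is a non-zero polynomial of bounded degree, so the proportion of its zeros in the box is $\ll\lambda(M)/N$.

(ii) As $v$ runs over one residue class, $v/N$ runs over a translate of a lattice. This lattice has a fundamental domain of volume $(\ell m/N)^{nd}H(M)^d$ and of diameter $\delta\ll\ell\lambda(M)/N\ll 1$. Comparing the sum over each class with the integral, we see that it suffices to prove
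\begin{equation}\label{osc}
\int_{M_\R^d}\ \sup_{|v'-v|\leq\delta}|f(v')-f(v)|\,dv\ll\delta.
\end{equation}
This is clear for $f=W$. For $f=W_z$, note that $\wv$ is Lipschitz on bounded sets. The function $y\mapsto\chi(z/y)$ is bounded by $1$, has Lipschitz constant $O(1/z)$, and equals $1$ for $y\geq 2z$. So the oscillation of $\chi(z/\wv)$ at scale $\delta$ is $\ll\min(1,\delta/z)$, and it is zero unless $\wv\ll z+\delta$. By \eqref{smallvol}, its contribution to \eqref{osc} is $\ll\min(1,\delta/z)(z+\delta)\ll\delta$.
\end{proof}

\subsection{The subcritical range}
\begin{thm}[Subcritical formula for null tuples]\label{ThmSub}
Suppose $1\leq n\leq d$, and let $\vphi_M$ be the mean value of $\vphi$ on $(M/mM)^d$. Then
$$Z(N)=N^{nd}\sum_{M\in\CM}\frac{\vphi_M}{H(M)^d}\int_{M_\R^d}W(v)\,dv+O(N^{nd-1}),$$
and the series converges absolutely.
\end{thm}
\begin{proof}
Convergence follows from \eqref{Deltasub}, since $\lambda(M)\geq 1$. By Lemma \ref{LemIso}(ii), there is a constant $C$ such that every null $v\in L^d$ with $W(v/N)\neq 0$ lies in $M^d$ for some Lagrangian with $\lambda(M)\leq CN$. If $v$ has rank $n$, then $M$ is unique. So Lemma \ref{LemSum}(i) gives
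$$Z(N)=\sum_{\lambda(M)\leq CN}\Big(\sum_{v\in M^d}\vphi(v)W(v/N)+O(\Delta(M))\Big).$$
Apply Lemma \ref{LemSum}(ii) with $\ell=1$. The main terms for $\lambda(M)>CN$ may be added, since each of them is $\ll N^{nd}H(M)^{-d}\ll\Delta(M)$. We conclude by \eqref{Deltasub}.
\end{proof}

\subsection{Idea of the proof in the critical case}
Suppose $n=d+1$. Then the series in Theorem \ref{ThmSub} diverges logarithmically in general, and a null tuple of rank $d$ lies in two Lagrangians. The higher of the two may be too sparse for its points to be counted by volume. So we assign the tuple to the lower one, using the smooth cutoff $\chi$. By Lemma \ref{LemIso}(i), a Lagrangian $M$ is the lower one precisely when $c(v)H(M)\leq\wv$, and this can be tested inside $M$ alone. For $d=1$, this is the hyperbola method for the equation $a_1b_1+a_2b_2=0$.

Accordingly, we put
$$Z_M=\sum_{v\in M^d\text{ of rank }d}\vphi(v)\,W(v/N)\,\chi\left(\frac{c(v)H(M)}{\wv}\right).$$
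We first evaluate $Z_M$, removing the dependence on $c(v)$ by M\"obius inversion. Then we sum over $M$ by means of Proposition \ref{PropPhi}.

\subsection{The sum over one Lagrangian}
\begin{prop}\label{PropOne}
Suppose $n=d+1$. Let $C$ be fixed, and let $M$ be a Lagrangian with $\lambda(M)\leq CN$. Put $z=H(M)/N^d$. Then
$$Z_M=\frac{N^{nd}}{H(M)^d}\sum_{k\geq 1}r_M(k)\int_{M_\R^d}W_{kz}(v)\,dv+O(N^\eps\Delta(M)).$$
\end{prop}
\begin{proof}
Write $H=H(M)$, $\lambda=\lambda(M)$ and $P=CN/\lambda$, so that $1\leq P\ll N$. The summand of $Z_M$ is $\vphi(v)W_{c(v)z}(v/N)$. By M\"obius inversion,
\begin{equation}\label{Mobius}
Z_M=\sum_{\ell\geq 1}\sum_{k\mid\ell}\mu(\ell/k)\sum_{\substack{v\in M^d\text{ of rank }d\\ \ell\mid c(v)}}\vphi(v)W_{kz}(v/N).
\end{equation}

First consider the terms with $\ell>P$. We have $c(v)\ll N^d$ by \eqref{content}. By the divisor bound, these terms contribute $\ll N^\eps Y$, where $Y$ is the number of $v\in M^d$ of rank $d$ with $|v|\ll N$ and $c(v)>P$. For such a tuple, $U=U(v)$ is the kernel of some $\xi\in M^*$ with
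$$|\xi|=H(U)/H\leq R,\qquad\text{where }R\asymp N^d/(PH).$$
Also $\lambda(U)\ll N$. By \eqref{points}, each $U$ arises from $\ll(N^d/H(U))^d$ tuples. Hence
$$Y\ll N^{d^2}H^{-d}\sum_{\xi\in M^*,\ 0<|\xi|\leq R}|\xi|^{-d}.$$
Non-zero vectors of $M^*$ have length $\gg 1/\lambda$. For $t\gg 1/\lambda$, the number of $\xi\in M^*$ with $|\xi|\leq t$ is
$$\ll\prod_{i=1}^n(1+t\lambda_i(M))\ll t^{d+1}H+(t\lambda)^d.$$
There are $O(\log N)$ dyadic ranges for $|\xi|$, so the sum over $\xi$ is
$$\ll RH+\lambda^d\log N\ll N^{d-1}\lambda\log N.$$
Since $d^2+d=nd$, we obtain $Y\ll\Delta(M)\log N$.

Next consider $\ell\leq P$. Let $\vartheta_\ell(v)=\vphi(v)$ if all the maximal minors of $v$, in a basis of $M$, are divisible by $\ell$, and let $\vartheta_\ell(v)=0$ otherwise. This is a function on $(M/\ell mM)^d$. By \eqref{rk},
$$[\vartheta_\ell]=\sum_{j\geq 1}r_M(j\ell),\qquad [\,|\vartheta_\ell|\,]\ll\ell^{-2+\eps}.$$
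As $W_{kz}$ vanishes on tuples of rank less than $d$, the innermost sum in \eqref{Mobius} is $\sum_{v\in M^d}\vartheta_\ell(v)W_{kz}(v/N)$. By Lemma \ref{LemSum}(ii), the terms with $\ell\leq P$ give
$$\frac{N^{nd}}{H^d}\sum_{\ell\leq P}[\vartheta_\ell]\sum_{k\mid\ell}\mu(\ell/k)\int_{M_\R^d}W_{kz}(v)\,dv+O(N^\eps\Delta(M)).$$
Extending this sum to all $\ell$ costs $\ll N^{nd}H^{-d}P^{-1+\eps}\ll N^\eps\Delta(M)$. The extended sum converges absolutely, and $\sum_j\mu(j)[\vartheta_{jk}]=r_M(k)$. This gives the proposition.
\end{proof}

\subsection{The critical case}
\begin{thm}[Critical formula for null tuples]\label{ThmCrit}
Suppose $n=d+1$, and let $\CE_{-1}=\kappa_n\sigma(W)\bar\vphi$ and $\CE_0$ be as in Proposition \ref{PropLaurent}. Then
$$Z(N)=(d\,\CE_{-1}\log N+\CE_0)N^{nd}+O\left(N^{nd-\frac1n+\eps}\right).$$
\end{thm}
\begin{proof}
Let $C$ be a large constant, and put
$$\CM_N=\{M\in\CM:H(M)\leq CN^d,\ \lambda(M)\leq CN\}.$$
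Let $v\in L^d$ be null, with $W(v/N)\neq 0$.

Suppose that $v$ has rank less than $d$. The isotropic lattice $U$ with the same span has $H(U)\ll N^{d-1}$ and $\lambda(U)\ll N$. By Lemma \ref{LemIso}(ii), it lies in some $M\in\CM_N$. By Lemma \ref{LemSum}(i) and \eqref{Deltacrit}, the number of such $v$ is $\ll N^{nd-1/n}\log N$.

Suppose that $v$ has rank $d$, and put $U=U(v)$. By Lemma \ref{LemIso}(i) and the relation $\chi(t)+\chi(1/t)=1$,
$$\sum_{M\supset U}\chi\big(H(M)/H(U)\big)=1.$$
If the term of $M$ is non-zero, then $H(M)\leq 2H(U)\ll N^d$. In that case $M$ is generated by $U$ and a vector at distance at most $2$ from $U_\R$, so $\lambda(M)\ll 1+\lambda(U)\ll N$. Thus $M\in\CM_N$. In view of \eqref{content}, we have shown that
$$Z(N)=\sum_{M\in\CM_N}Z_M+O(N^{nd-1/n}\log N).$$

Insert Proposition \ref{PropOne}, and extend the sum of the main terms to all $M\in\CM$. If $H(M)>CN^d$, the main term is zero. If $H(M)\leq CN^d$ and $\lambda(M)>CN$, it is $\ll N^{nd}H(M)^{-d}\ll\Delta(M)$. So \eqref{Deltacrit} gives
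$$Z(N)=N^{nd}\sum_\fc\sum_{k\geq 1}r_\fc(k)\,\Phi_\fc(N^d/k)+O\left(N^{nd-\frac1n+\eps}\right).$$
By Proposition \ref{PropPhi}, the double sum is
$$\sum_\fc\sum_kr_\fc(k)\big(d\alpha\log N+\beta_\fc-\alpha\log k\big)+O\Big(N^{-d\theta}\sum_kr(k)k^\theta\Big).$$
The first part equals $d\,\CE_{-1}\log N+\CE_0$. The series in the error term converges by \eqref{rk}, because $\theta<1/2$. Since $d\theta$ may be any positive number less than $1/n$, the theorem follows.
\end{proof}

{\bf Remark.} The following comparison is not needed for the proofs. For $\vphi=1$, the formal singular series of the problem is the value at $w=n$ of the classical series (see \cite{Ki})
$$\sum_{S\in\mathrm{Sym}_d(\Q/\Z)}h(S)^{-w}=\frac{\zeta(w-d)}{\zeta(w)}\prod_{j=1}^d\frac{\zeta(2w-d-j)}{\zeta(2w-2j)}.$$
This has a simple pole at $w=d+1$ with residue $\kappa_{d+1}$. So the leading term of Theorem \ref{ThmCrit}, which we found from alternating matrices of size $d+1$, is the one obtained by cutting off the singular series at $h(S)\leq N^d$.

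\section{Mean value formulae}\label{SecMean}

\subsection{Reduction to null tuples}
Let $s\geq 2$ and $n=s-1$. Give $\Z^s\oplus\Z^s$ the unimodular form $\xi\cdot\xi'-\eta\cdot\eta'$. The vector $\mathbf 1=(1,\ldots,1;1,\ldots,1)$ is primitive and isotropic, and $\mathbf 1^\perp$ is defined by $\sum\xi_i=\sum\eta_i$. On $\mathbf 1^\perp$ the form
$$q(\xi,\eta)=\tfrac12\left(|\xi|^2-|\eta|^2\right)$$
takes integral values. Thus $\mathbf 1^\perp/\Z\mathbf 1$ is an even unimodular lattice of signature $(n,n)$. Such a lattice is unique up to isomorphism (\cite{Se}, Chapter V), and we identify it with $(L,q)$.

Given $x_1,\ldots,x_s,y_1,\ldots,y_s\in\Z^d$, let $w_j\in\Z^{2s}$ be the vector of their $j$-th coordinates. Then \eqref{PV} says that all the $w_j$ lie in $\mathbf 1^\perp$ and that their images form a null tuple $v\in L^d$. Two solutions give the same $v$ if and only if they differ by a common translation of the $2s$ points.

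For $v\in V^d$, represented by real points $x_i,y_i$, put
$$W_\Omega(v)=\vol\{t\in\R^d:x_i+t\in\Omega\text{ and }y_i+t\in\Omega\text{ for all }i\}.$$
This function is non-negative, has compact support, and is positive near $0$. It is Lipschitz, because the symmetric difference of $\Omega$ and $\Omega+t$ has volume $O(|t|)$. In Lemma \ref{LemRed} and in Theorems \ref{ThmPVsub} and \ref{ThmPVcrit}, we take $W=W_\Omega$, $m=1$ and $\vphi=1$.

\begin{lem}\label{LemRed}
(i) We have $J_s(N)=N^dZ(N)+O(N^{sd-1})$ if $s\leq d+1$, and $J_s(N)=N^dZ(N)+O(N^{sd-1}\log N)$ if $s=d+2$.

(ii) If $s=d+2$, then $\sigma(W_\Omega)=2^d\fJ_s$.
\end{lem}
\begin{proof}
(i) The solutions with a given image $v$ correspond to the integer points of a convex set of diameter $O(N)$ and volume $N^dW_\Omega(v/N)$. Their number is $N^dW_\Omega(v/N)+O(N^{d-1})$, and the set is empty unless $|v|\ll N$. To count the null tuples with $|v|\ll N$, apply Theorem \ref{ThmSub} or Theorem \ref{ThmCrit} to a Lipschitz majorant of a ball. We get $O(N^{nd})$ and $O(N^{nd}\log N)$ respectively, and $nd+d=sd$.

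(ii) Consider the map
$$\Pi(x_1,\ldots,x_s)=\Big(\sum x_i,\ \sum x_i\,\tp x_i\Big)\in\R^{d(d+3)/2},$$
where a symmetric matrix is recorded by its entries on and above the diagonal. It is a submersion wherever the $x_i$ affinely span $\R^d$, because the gradient of a non-zero $P_\beta$ cannot vanish on such a set. Let $p$ be the density of the image under $\Pi$ of Lebesgue measure on $\Omega^s$. The Fourier transform of $p$ is $(\int_\Omega e(P_\beta(t))\,dt)^s$, so $\fJ_s=\int p^2$ by Plancherel's theorem. By Fubini's theorem, $\int p^2$ is the Leray measure of the set of real solutions of \eqref{PV} in $\Omega^{2s}$ for which the $x_i$ affinely span $\R^d$.

These are exactly the solutions for which $v$ has rank $d$. Indeed, $v$ has smaller rank if and only if some non-zero linear form is constant on all $2s$ points. By \eqref{PV}, a linear form which is constant on the $x_i$ takes the same value on the $y_i$.

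The form $\sum\xi_i-\sum\eta_i$ maps $\Z^{2s}$ onto $\Z$. So the Leray measure of the linear equations gives $(\mathbf 1^\perp)^d$ covolume $1$, and it equals $dt\,dv$. The quadratic equations are $2q(v_j)=0$ and $\pair{v_j,v_k}=0$ for $j<k$. Integrating over $t$, we obtain $\fJ_s=2^{-d}\sigma(W_\Omega)$.
\end{proof}

\subsection{The Parsell--Vinogradov system}
First we take the subcritical range.

\begin{thm}[Subcritical mean value formula]\label{ThmPVsub}
Suppose $2\leq s\leq d+1$. Then $J_s(N)=C_sN^{sd}+O(N^{sd-1})$, where
$$C_s=\sum_{M\in\CM}H(M)^{-d}\int_{M_\R^d}W_\Omega(v)\,dv.$$
If $s\geq 3$, then $C_s>s!\,\vol(\Omega)^s$.
\end{thm}
\begin{proof}
The formula follows from Lemma \ref{LemRed}(i) and Theorem \ref{ThmSub}. There are $(s!\,\vol(\Omega)^s+o(1))N^{sd}$ solutions in which the $y_i$ are a permutation of the $x_i$. For each of them, $v$ lies in one of at most $s!$ Lagrangians. If $s\geq 3$, then $n\geq 2$ and $\CM$ is infinite. By Lemma \ref{LemSum} and the positivity of $W_\Omega$ near $0$, the tuples of rank $n$ in any one further Lagrangian give $\gg N^{sd}$ other solutions.
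\end{proof}

Next we take the critical case.

\begin{thm}[Critical mean value formula]\label{ThmPVcrit}
Suppose $s=d+2$. Then $0<\fJ_s<\infty$, and
$$J_s(N)=\left(2^dd\,\kappa_{d+1}\fJ_s\log N+b\right)N^{d(d+2)}+O\left(N^{d(d+2)-\frac1{d+1}+\eps}\right),$$
where $b$ is the constant term at $u=0$ of
$$\CE(u)=\prod_{j=2}^{d+1}\frac{\zeta(j+u)}{\zeta(j)}\sum_{M\in\CM}H(M)^{-d-u}\int_{M_\R^d}W_\Omega(v)\wv^u\,dv.$$
\end{thm}
\begin{proof}
The integral $\sigma(W_\Omega)$ is finite by Proposition \ref{PropPhi}, and it is positive by Lemma \ref{LemLeray}. The asymptotic formula follows from Lemma \ref{LemRed} and Theorem \ref{ThmCrit}. The expression for $\CE(u)$ follows from Section \ref{SecContent}, which gives $\sum_kr(k)k^{-u}=\prod_{j=2}^{n}\zeta(j+u)/\zeta(j)$.
\end{proof}

\subsection{Congruent simplices}
Finally, let $N$ be an integer. Let $T_d(N)$ be the number of pairs of tuples $(p_0,\ldots,p_d)$ and $(p'_0,\ldots,p'_d)$ of points of $\{1,\ldots,N\}^{d+1}$ such that $|p_i-p_j|=|p'_i-p'_j|$ for all $i,j$.

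\begin{thm}[Congruent simplices]\label{ThmSimplex}
There are constants $a_d>0$ and $b_d$ such that
$$T_d(N)=(a_d\log N+b_d)N^{(d+1)(d+2)}+O\left(N^{(d+1)(d+2)-\frac1{d+1}+\eps}\right).$$
The same formula holds if only non-degenerate simplices are counted.
\end{thm}
\begin{proof}
Let $n=d+1$. The map $(x,y)\mapsto(x+y,x-y)$ carries $|x|^2-|y|^2$ to $q$, and it carries $\Z^{2n}$ onto $L'=\{(a,b)\in L:a\equiv b\bmod 2\}$. Let $v_i\in L'$ be the image of $w_i=(p_i-p_0,p'_i-p'_0)$. The distances agree if and only if $v=(v_1,\ldots,v_d)$ is null.

For $1\leq j\leq 2n$, let $\rho_j(v)$ be the difference between the largest and the smallest $j$-th coordinate of $0,w_1,\ldots,w_d$. Given $v$, the number of choices of $(p_0,p_0')$ is exactly $N^{2n}W(v/N)$, where
$$W(v)=\prod_{j=1}^{2n}\max(0,1-\rho_j(v)).$$
So $T_d(N)=N^{2n}Z(N)$, with $m=2$ and with $\vphi$ the characteristic function of $(L')^d$. Both $\sigma(W)$ and $\bar\vphi$ are positive, and the formula follows from Theorem \ref{ThmCrit}. The degenerate pairs are those for which $v$ has rank less than $d$. The proof of Theorem \ref{ThmCrit} shows that they contribute only to the error term.
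\end{proof}

\section{Appendix: Proof of Proposition 3.1}\label{SecApp}
Let $\mathcal A_n=\Alt_n(\Q)/\Alt_n(\Z)$. An element $S\in\mathcal A_n$ defines a homomorphism $\Z^n\to(\Q/\Z)^n$, and $h(S)$ is both the index of its kernel and the order of its image. In particular, $S$ has entries in $\Z_{(m)}/\Z$ if and only if $h(S)$ is prime to $m$. For $n\geq 2$, write
$$S=\begin{pmatrix}S'&y\\-\tp y&0\end{pmatrix},\qquad S'\in\mathcal A_{n-1},\quad y\in(\Q/\Z)^{n-1}.$$

\begin{lem}\label{LemRec}
Let $j$ be the order of $y$ modulo $S'\Z^{n-1}$. Then $h(S)=j^2h(S')$. Hence $h(S)$ is a square, and $\nu(S)=j\,\nu(S')$.
\end{lem}
\begin{proof}
Let $\Lambda\subset\Z^{n-1}$ be the kernel of $S'$. Its annihilator in $(\Q/\Z)^{n-1}$ contains $S'\Z^{n-1}$ and has the same order, so the two groups are equal. Therefore $a\mapsto y\cdot a$ maps $\Lambda$ onto $j^{-1}\Z/\Z$.

The kernel of $S$ consists of the $(a,t)\in\Z^{n-1}\times\Z$ with $S'a+ty=0$ and $y\cdot a=0$. Those with $t=0$ form a subgroup of index $j$ in $\Lambda$. The first equation forces $j\mid t$. Conversely, choose $a$ with $S'a+jy=0$. Then $j\,(y\cdot a)=-a\cdot S'a=0$, so we can change $a$ by an element of $\Lambda$ to get $y\cdot a=0$. Thus $t$ takes exactly the values in $j\Z$, and the kernel has index $j^2h(S')$.
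\end{proof}

The quotient of $(\Q/\Z)^{n-1}$ by a finite subgroup is isomorphic to $(\Q/\Z)^{n-1}$. So for given $S'$ and $j$, the number of $y$ is
\begin{equation}\label{county}
\nu(S')^2\sum_{i\mid j}\mu(j/i)\,i^{n-1}\leq\nu(S')^2j^{n-1}.
\end{equation}

For $B\in\Alt_n(\Z)$ and $x\geq 1$, put $(B,S)=\sum_{i<k}B_{ik}S_{ik}$ and
$$E_n(B,x)=\sum_{\substack{S\in\mathcal A_n\\ \nu(S)\leq x,\ (\nu(S),m)=1}}e((B,S)).$$

\begin{lem}\label{LemExp}
Suppose $n\geq 2$.

(i) There is a constant $\kappa_{n,m}>0$, with $\kappa_{n,1}=\kappa_n$, such that
$$E_n(0,x)=\kappa_{n,m}\frac{x^{2n-2}}{2n-2}+O(x^{2n-3+\eps}).$$

(ii) If $B\neq 0$ and $g$ is the greatest common divisor of its entries, then
$$E_n(B,x)\ll g^{n-2+\eps}x^{2n-3}.$$
\end{lem}
\begin{proof}
(i) Let $\zeta_m$ be the zeta function without its Euler factors at the primes dividing $m$. Let $G_n(w)=\sum\nu(S)^{-w}$, summed over $S\in\mathcal A_n$ with $(\nu(S),m)=1$. We have $G_1=1$. By Lemma \ref{LemRec} and \eqref{county},
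$$G_n(w)=G_{n-1}(w-2)\frac{\zeta_m(w-n+1)}{\zeta_m(w)}=\prod_{i=0}^{n-2}\frac{\zeta_m(w-n+1-i)}{\zeta_m(w-2i)}.$$
So $G_n(w)=\zeta(w-2n+3)\sum_k\gamma(k)k^{-w}$, where the last series converges absolutely for $\mathrm{Re}(w)>2n-3$. It follows that
$$E_n(0,x)=\sum_{k\leq x}\gamma(k)\left(\frac{(x/k)^{2n-2}}{2n-2}+O\big((x/k)^{2n-3}\big)\right).$$
This gives (i) with $\kappa_{n,m}=\sum_k\gamma(k)k^{2-2n}$. The product formula shows that this constant is positive, and that it equals $\kappa_n$ for $m=1$.

(ii) If $n=2$, then $E_2(B,x)$ is a sum of Ramanujan sums, and it is at most $\sum_{j\leq x}\gcd(j,g)\ll g^\eps x$ in absolute value.

Suppose $n\geq 3$. The sum is unchanged when $B$ is replaced by $\tp\gamma B\gamma$ with $\gamma\in GL_n(\Z)$. By the normal form for integral alternating matrices, we may assume that the last column of $B$ has the single non-zero entry $B_{n-1,n}=g$. Then $(B,S)$ is the sum of $gy_{n-1}$ and a function of $S'$. For given $S'$ and $j$, the set of $y$ is stable under translation by $S'\Z^{n-1}$. So the sum over $y$ vanishes unless $g$ kills the last row of $S'$.

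There are at most $g^{n-2}$ such rows. The upper left block $S''\in\mathcal A_{n-2}$ of $S'$ satisfies $\nu(S'')\leq\nu(S')$. By (i), or trivially if $n=3$, the number of the remaining $S'$ with $\nu(S')\leq t$ is therefore $\ll g^{n-2}t^{2n-6}$. By \eqref{county}, each $S'$ extends to $\ll x^n\nu(S')^{2-n}$ matrices with $\nu(S)\leq x$. Summing over dyadic values $t\ll x$, we obtain
$$E_n(B,x)\ll g^{n-2}x^n\sum_tt^{n-4}\ll g^{n-2}x^{2n-3}.$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropAlt}]
For $x<1$ the sum is empty and the main term is absorbed by the error term. So let $x\geq 1$. Summing the translates of $\psi$ by $\Alt_n(\Z)$, we may regard $\psi$ as a function on the $D$-dimensional torus $\Alt_n(\R)/\Alt_n(\Z)$, and sum over $\mathcal A_n$. We may assume that $\|\psi\|_{\Lip}\leq 1$.

Let $Y$ be a positive integer. The Fej\'er mean of $\psi$ of order $Y$ differs from $\psi$ by $O(Y^{-1}\log 2Y)$, uniformly on the torus. Its constant term is $\int\psi$. Its coefficient at $B\neq 0$ is $O(|B|^{-1})$, and it vanishes if $|B|>Y$, where $|B|$ is the largest absolute value of an entry. By Lemma \ref{LemExp}(ii), the non-zero frequencies contribute
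$$\ll x^{2n-3}\sum_{g\leq Y}g^{n-2+\eps}\sum_{0<|B_0|\leq Y/g}\frac1{g|B_0|}\ll x^{2n-3}\,Y^{D-1}\log 2Y\sum_{g\leq Y}g^{n-2-D+\eps}.$$
Since $D\geq n-1$, this is $\ll x^{2n-3}Y^{D-1+2\eps}$. By Lemma \ref{LemExp}(i), the constant term gives the main term with an error $O(x^{2n-3+\eps})$, and the passage to the Fej\'er mean costs $O(x^{2n-2}Y^{-1}\log 2Y)$. The choice $Y=\lceil x^{1/D}\rceil$ completes the proof.
\end{proof}

\begin{thebibliography}{PPW}

\bibitem[BB]{BB} V. Blomer and J. Br\"udern, \emph{The number of integer points on Vinogradov's quadric}, Monatsh. Math. 160 (2010), 243--256.

\bibitem[BD]{BD} J. Bourgain and C. Demeter, \emph{Mean value estimates for Weyl sums in two dimensions}, J. London Math. Soc. (2) 94 (2016), 814--838.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem[EK]{EK} A. Eskin and Y. R. Katznelson, \emph{Singular symmetric matrices}, Duke Math. J. 79 (1995), 515--547.

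\bibitem[FMT]{FMT} J. Franke, Yu. I. Manin and Yu. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. 95 (1989), 421--435.

\bibitem[GZ]{GZ} S. Guo and R. Zhang, \emph{On integer solutions of Parsell--Vinogradov systems}, Invent. Math. 218 (2019), 1--81.

\bibitem[GK]{GK} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. (2) 181 (2015), 155--190.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. 481 (1996), 149--206.

\bibitem[Ka]{Ka} Y. R. Katznelson, \emph{Singular matrices and a uniform bound for congruence groups of $SL_n(\Z)$}, Duke Math. J. 69 (1993), 121--136.

\bibitem[Ki]{Ki} Y. Kitaoka, \emph{Dirichlet series in the theory of Siegel modular forms}, Nagoya Math. J. 95 (1984), 73--84.

\bibitem[Pa]{Pa} S. T. Parsell, \emph{A generalization of Vinogradov's mean value theorem}, Proc. London Math. Soc. (3) 91 (2005), 1--32.

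\bibitem[PPW]{PPW} S. T. Parsell, S. M. Prendiville and T. D. Wooley, \emph{Near-optimal mean value estimates for multidimensional Weyl sums}, Geom. Funct. Anal. 23 (2013), 1962--2024.

\bibitem[Pe]{Pe} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. 79 (1995), 101--218.

\bibitem[Ro]{Ro} N. N. Rogovskaya, \emph{An asymptotic formula for the number of solutions of a system of equations}, in: Diophantine approximations, Part II (Russian), Moskov. Gos. Univ., Moscow, 1986, 78--84.

\bibitem[Se]{Se} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\end{thebibliography}

\end{document}
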